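\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=408pt,textheight=658pt]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Rn}{\R^n}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Mnn}{\mathbb M^{n\times n}_{sym}}
\newcommand{\EE}{\mathrm E}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\bH}{\mathbf H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\hn}{\mathcal H^{n-1}}
\newcommand{\dod}{\partial_D\Omega}
\newcommand{\don}{\partial_N\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
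\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Perfect plasticity with a temperature dependent yield surface]{Dynamic and quasistatic evolutions for perfect plasticity with a temperature dependent yield surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence of dynamic and quasistatic evolutions for small-strain perfect plasticity coupled with heat conduction, when the yield surface depends on the temperature. The elastic response is of Kelvin--Voigt type, while the plastic flow has no hardening, viscosity, or gradient regularisation. The plastic strain rate is therefore a measure, and it has to be multiplied by a function of a temperature that lies only in $W^{1,\gamma}$, with $\gamma$ close to $1$. The result holds in every dimension and covers the von Mises and Drucker--Prager criteria. The energy balance is an equality and the heat equation has no defect term. The proof treats the boundary of a set of small capacity as a crack.
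\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most of the work spent in a plastic deformation is converted into heat, and a hotter solid usually yields at a lower stress. This feedback, called \emph{thermal softening}, is a classical explanation of shear bands in metals \cite{Wri}, and related mechanisms weaken geological faults \cite{Ric}. To describe it one would like to let the plastic strain concentrate on surfaces, and to let the yield surface depend on the temperature. This paper is about the existence of evolutions when both features are present.

We consider a body $\Omega\subset\Rn$, $n\geq2$, with \emph{displacement} $u$, \emph{elastic strain} $e$, \emph{plastic strain} $p$, \emph{stress} $\sigma$, and \emph{absolute temperature} $\theta$. The governing system is
\begin{subequations}\label{sys}
\begin{gather}
\EE u=e+p,\qquad \sigma=\C e+\D\dot e-\theta B,\qquad \rho\,\ddot u=\diver\sigma,\label{sys1}\\
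\sigma\in K(\theta),\qquad \dot p\in N_{K(\theta)}(\sigma),\label{sys2}\\
c(\theta)\dot\theta-\diver(\kappa(\theta)\nabla\theta)=\D\dot e:\dot e+H(\theta,\dot p)-\theta B:\dot e.\label{sys3}
\end{gather}
\end{subequations}
Here $\C$ and $\D$ are the elasticity and viscosity tensors, $B$ accounts for thermal expansion, $c$ is the heat capacity, and $\kappa$ is the conductivity. The mass density is a constant $\rho\geq0$, and $\rho=0$ is the quasistatic case. The convex set $K(\theta)$ is the \emph{constraint set}, $N_{K(\theta)}$ is its normal cone, and $H(\theta,\dot p)=\sup_{\sigma\in K(\theta)}\sigma:\dot p$ is the power dissipated by the plastic flow. The body is thermally insulated. It is driven by a displacement $w$ prescribed on a part $\dod$ of the boundary, the rest being traction free.

The isothermal theory goes back to Suquet \cite{Suq}; see also \cite{AL,DDM,BM}. The coupling of perfect plasticity with heat transfer was analysed by Roub\'\i\v cek \cite{Rou13}, for quasistatic Kelvin--Voigt solids whose constraint set does not depend on the temperature. Such a dependence is allowed by Herzog, Meyer, and St\"otzner \cite{HMS} and by Rossi \cite{Ros}, but there the plastic flow is viscous, so that $\dot p$ is a function. In the perfectly plastic limit studied in \cite{Ros} the temperature is constant in space. To the best of our knowledge, existence for \eqref{sys} has remained open, even for $\rho=0$ and for the von Mises criterion.

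The obstacle is the term $H(\theta,\dot p)$. Since $H$ has linear growth, $\dot p$ is only a measure. The source in \eqref{sys3} is then a measure too, and the available estimate is $\theta\in L^\gamma(0,T;W^{1,\gamma}(\Omega))$ for $\gamma<\frac{n+2}{n+1}$. This is far from the continuity needed to test a measure.

Our main result is the following. The assumptions, the cones $\A_\rho$ and $\A_T$ of admissible rates, the measure $\bH(\theta,\dot p)$, and its total mass $\HH(\theta,\dot p)$ are introduced in Section~\ref{Sec2}. We set $\Omega_T:=(0,T)\times\Omega$ and $\QQ(e):=\frac12\langle\C e,e\rangle$.

\begin{thm}\label{main}
Let $n\geq2$ and $\rho\geq0$, and assume \eqref{BC}, \eqref{K}, \eqref{Th}, \eqref{IC}. Then there exist $u\in W^{1,1}(0,T;L^1(\Omega;\Rn))$, $e\in H^1(0,T;L^2(\Omega;\Mnn))$, $p(t)=p_0+\int_0^t\dot p\dd s$, and $\theta$, with $u(0)=u_0$ and $e(0)=e_0$, such that the following holds for
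\[
v:=\dot u-\dot w,\qquad \eta:=\dot e-\EE\dot w,\qquad \sigma:=\C e+\D\dot e-\theta B,\qquad h:=\int_0^\theta c(s)\dd s.
\]
\begin{itemize}
\item[(ev0)] $(v,\eta,\dot p)\in\A_T$ and $\sigma\in L^2(\Omega_T;\Mnn)$. The temperature is bounded from below by a positive constant, $h\in L^\infty(0,T;L^1(\Omega))$, and $h,\theta\in L^\gamma(0,T;W^{1,\gamma}(\Omega))$ for $1<\gamma<\frac{n+2}{n+1}$. If $\rho>0$, then $v\in C([0,T];L^2(\Omega;\Rn))$ and $v(0)=v_0$.
\item[(ev1)] For all $0\leq s\leq t\leq T$ and $(\hat v,\hat\eta,\hat q)\in\A_\rho$,
\[
\rho\langle v(t)-v(s),\hat v\rangle+\int_s^t\big\{\rho\langle\ddot w,\hat v\rangle+\langle\sigma,\hat\eta\rangle+\HH(\theta,\hat q)\big\}\dd s'\geq0.
\]
\item[(ev2)] For all $t\in[0,T]$,
\begin{multline*}
\frac\rho2\|v(t)\|_2^2+\QQ(e(t))+\int_0^t\big\{\langle\D\dot e,\dot e\rangle+\HH(\theta,\dot p)\big\}\dd s\\
=\frac\rho2\|v_0\|_2^2+\QQ(e_0)+\int_0^t\big\{\langle\theta B,\dot e\rangle+\langle\sigma,\EE\dot w\rangle-\rho\langle\ddot w,v\rangle\big\}\dd s.
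\end{multline*}
\item[(ev3)] For all $\phi\in C^1([0,T]\times\ol\Omega)$ with $\phi(T)=0$,
\begin{multline*}
\int_{\Omega_T}\big\{\kappa(\theta)\nabla\theta\cdot\nabla\phi-h\dot\phi\big\}\dd x\dd t-\int_\Omega h_0\phi(0)\dd x\\
=\int_{\Omega_T}\phi\,(\D\dot e-\theta B):\dot e\dd x\dd t+\int_0^T\!\!\int_{\Omega\cup\dod}\phi\dd\bH(\theta,\dot p)\dd t.
\end{multline*}
\end{itemize}
Moreover, if $\rho>0$, then for all $t\in[0,T]$ and $\varphi\in C^1(\ol\Omega)$
\begin{multline}\label{flow}
\int_0^t\!\!\int_{\Omega\cup\dod}\varphi\dd\bH(\theta,\dot p)\dd s=\frac\rho2\int_\Omega\varphi\,\big(|v_0|^2-|v(t)|^2\big)\dd x\\
-\int_0^t\big\{\rho\langle\ddot w,\varphi v\rangle+\langle\sigma,\varphi\eta+v\odot\nabla\varphi\rangle\big\}\dd s.
\end{multline}
\end{thm}

The stability condition (ev1) contains the momentum balance and the constraint $\sigma\in K(\theta)$. Together with the energy balance (ev2) it is the weak form of the flow rule, see Proposition~\ref{strong}. The right-hand side of \eqref{flow} is what $\int\!\!\int\varphi\,\sigma:\dot p$ becomes after an integration by parts, as in the duality of Kohn and Temam \cite{KT}. Thus \eqref{flow} is the identity $\sigma:\dot p=H(\theta,\dot p)$ between measures. In (ev3) the source is exactly the dissipated power, including the part concentrated on slip surfaces.

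Products of a Sobolev field and a plastic strain also occur in models for damage. There the plastic potential has been handled for damage in $W^{1,\gamma}$ with $\gamma>n$ \cite{Cri16,DRS}, with $\gamma=n$ \cite{CO18}, and with $\gamma>1$ under further assumptions on the elastic strain \cite{CO20}. In those models $\gamma$ is a constitutive choice, whereas here it is dictated by the heat equation. Three further difficulties are specific to \eqref{sys}. The potential acts on rates, which converge only weakly in time. Semicontinuity is not enough, because the dissipation is a source in \eqref{sys3} and has to converge as a measure. Finally, for $\rho>0$ the velocity is not an admissible test function in the momentum balance.

Our starting point is an idea of Crismale \cite{Cri21}, devised for a hardening term degraded by damage. Weakly converging Sobolev functions converge uniformly outside a set of small capacity, and this set can be enclosed in one of small perimeter. Its boundary is then regarded as a crack, so that results on linearly elastic bodies with cracks become available. In \cite{Cri21} the plastic strains are bounded in $L^2$ outside the exceptional set, and one concludes by compactness in $GSBD$. We have only an $L^1$ bound, and the plastic strain may concentrate on the exceptional set and around it. We use instead the Korn--Poincar\'e inequality for small cracks of Chambolle, Conti, and Francfort \cite{CCF}, within a Whitney construction reminiscent of Lipschitz truncation \cite{AF}. It shows that such concentrations cancel out on a suitably enlarged set (Lemma~\ref{hole}).

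With this tool we obtain the semicontinuity of the dissipation in space and time (Theorem~\ref{lsct}), by a convexity argument of the kind used in \cite{Bal}. Capacity is used a second time to derive the energy balance from (ev1). The derivation adapts a standard argument for rate-independent systems \cite{MR}, and requires comparing the temperature at one time with the plastic rate at another. The balance then forces the convergence of the heat sources. This last step and the thermal estimates follow the scheme of \cite{Rou10,Rou13}, which is based on \cite{BG}.

Let us also say what is not covered. As in \cite{Rou13}, we need $\D$ to be positive definite. We assume that some strength remains at all temperatures, which excludes melting. We do not include external forces, and we make no claim about uniqueness.

\section{Preliminaries}\label{Sec2}

\noindent\textbf{Mathematical preliminaries.}
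We write $|A|$ for the Lebesgue measure of a set, $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\Omega)$, and $\|\cdot\|_r$ for the $L^r$ norm. The space of bounded Radon measures is $M_b$, with the total variation norm $\|\cdot\|_1$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. We shall use that, on a cube $Q$, an affine map $a$ satisfies
\begin{equation}\label{affine}
\|a\|_{L^\infty(Q)}\leq\frac{C(n,\epsilon)}{|Q|}\int_G|a|\dd x\qquad\text{if }G\subset Q,\ |G|\geq\epsilon|Q|.
\end{equation}

For the spaces $BD$ and $SBD$ we refer to \cite{Tem,ACD}. If $y\in BD$, the measure $|\EE y|$ vanishes on $\hn$-null sets. On a cube $Q$ of side $\ell$ there is a rigid motion $a$ with $\|y-a\|_{L^1(Q)}\leq C\ell|\EE y|(Q)$. We need the following variant, in which the jump does not contribute to the right-hand side. It follows by H\"older's inequality from \cite{CCF}, in the form given in \cite[Proposition~3.1]{CCI} with exponent $1$.

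\begin{thm}\label{ccf}
Let $Q'\Subset Q''$ be concentric cubes, let $\ell$ be the side of $Q''$, and let $y\in SBD(Q'')$ have a jump set $J_y$ of finite $\hn$ measure. There are a set $Z\subset Q'$ and a rigid motion $a$ such that
\[
|Z|\leq C\ell\,\hn(J_y),\qquad\int_{Q'\sm Z}|y-a|\dd x\leq C\ell\int_{Q''}|\mathcal E(y)|\dd x.
\]
Here $\mathcal E(y)$ is the density of the absolutely continuous part of $\EE y$, and $C$ depends only on $n$ and on the ratio of the sides.
\end{thm}

\medskip
\noindent\textbf{The reference configuration.}
We assume that
\begin{equation}\label{BC}\tag{BC}
\begin{gathered}
\Omega\text{ is a bounded connected open set with Lipschitz boundary,}\\
\dod\subset\partial\Omega\text{ is nonempty and relatively open.}
\end{gathered}
\end{equation}
We set $\don:=\partial\Omega\sm\dod$, $\Omega_D:=\Omega\cup\dod$, and $\Omega':=\Rn\sm\don$. The set $\Omega'$ is open and $\Omega_D$ is closed in $\Omega'$. The outer normal to $\Omega$ is $\nu$.

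\medskip
\noindent\textbf{Capacity.}
We measure exceptional sets by the Hausdorff content
\[
\capa A:=\inf\Big\{\sum_i r_i^{n-1}\colon A\subset\bigcup_iB_{r_i}(x_i)\Big\},
\]
which is comparable to the $1$-capacity. It is countably subadditive, it has the same null sets as $\hn$, and $|A|\leq C(\capa A)^{n/(n-1)}$. If a bounded measure $q$ vanishes on $\hn$-null sets, the Borel--Cantelli argument gives
\begin{equation}\label{abscont}
o_q(\delta):=\sup\{|q|(A)\colon A\text{ Borel},\ \capa A\leq\delta\}\to0\qquad\text{as }\delta\to0.
\end{equation}

For $f\in W^{1,1}(\Rn)$, let $\wt f(x)$ be the limit of the averages of $f$ on $B_r(x)$ as $r\to0$, and $0$ if the limit does not exist. We recall three facts \cite{FZ,EG,KKST}. First, $\hn$-a.e.\ point is a Lebesgue point of $f$. Second, $\wt f$ is continuous on the complement of open sets of arbitrarily small capacity. Third, $\capa\{|\wt f|>\lambda\}\leq C\lambda^{-1}\|\nabla f\|_1$. Applying the last one to $(|f|-\lambda)^+$ we get
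\begin{equation}\label{weaktype}
\capa\{|\wt f|>2\lambda\}\leq\frac C\lambda\int_{\{|f|>\lambda\}}|\nabla f|\dd x.
\end{equation}

Temperatures are extended to $\Rn$, with support in a fixed ball, by one linear operator that is bounded in every $L^\gamma$ and $W^{1,\gamma}$ \cite[Chapter~VI]{Ste}. Then $\wt\theta$ agrees with the trace of $\theta$ $\hn$-a.e.\ on $\partial\Omega$. We say that $\theta_k\to\theta$ \emph{in capacity} if $\capa\{|\wt\theta_k-\wt\theta|>\lambda\}\to0$ for every $\lambda>0$.

\medskip
\noindent\textbf{The constraint set and the plastic potential.}
We assume that
\begin{equation}\label{K}\tag{K}
K(\theta)=K_0(\theta)+\mathcal N,\qquad\{|\sigma|\leq r_H\}\subset K_0(\theta)\subset\{|\sigma|\leq R_H\}\qquad\text{for }\theta\in\R.
\end{equation}
Here $r_H,R_H>0$, the set $\mathcal N\subset\Mnn$ is a closed convex cone, and the sets $K_0(\theta)\subset\Mnn$ are compact, convex, and continuous in $\theta$ for the Hausdorff distance. No monotonicity in $\theta$ and no isotropy are required.

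For instance, let $k$ be continuous, bounded, and bounded away from $0$, and let $\sigma_D$ be the deviator of $\sigma$. The von Mises set $\{|\sigma_D|\leq k(\theta)\}$ satisfies \eqref{K} with $\mathcal N=\R\,\mathrm{Id}$. The Drucker--Prager set $\{\alpha\tr\sigma+|\sigma_D|\leq k(\theta)\}$, $\alpha>0$, satisfies it with $\mathcal N=\{\alpha\tr\sigma+|\sigma_D|\leq0\}$.

From now on $H(\theta,\xi):=\max_{\sigma\in K_0(\theta)}\sigma:\xi$, so that $r_H|\xi|\leq H(\theta,\xi)\leq R_H|\xi|$. The support function of $K(\theta)$ equals $H(\theta,\cdot)$ on the cone
\[
\mathcal P:=\{\xi\in\Mnn\colon\sigma:\xi\leq0\text{ for all }\sigma\in\mathcal N\},
\]
and is $+\infty$ elsewhere. For $\theta\in W^{1,1}(\Omega)$ and $q\in M_b(\Omega_D;\Mnn)$ vanishing on $\hn$-null sets, we define
\[
\bH(\theta,q):=H\Big(\wt\theta,\frac{\mathrm dq}{\mathrm d|q|}\Big)|q|,\qquad\HH(\theta,q):=\bH(\theta,q)(\Omega_D).
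\]
The functional $\HH(\theta,\cdot)$ is convex and positively $1$-homogeneous, and $\HH(\theta,\varphi q)=\int\varphi\dd\bH(\theta,q)$ for $\varphi\geq0$.

\medskip
\noindent\textbf{The admissible rates.}
Let $\A$ be the convex cone of the triples $z=(v,\eta,q)$ in $BD(\Omega)\times L^2(\Omega;\Mnn)\times M_b(\Omega_D;\Mnn)$ such that
\[
\EE v=\eta+q\ \text{ in }\Omega,\qquad q=-v\odot\nu\,\hn\ \text{ on }\dod,\qquad\frac{\mathrm dq}{\mathrm d|q|}\in\mathcal P\quad|q|\text{-a.e.}
\]
We extend $v$, $\eta$, $q$ by zero. The first two conditions then say that $\EE v=\eta+q$ in $\Omega'$. In particular $q$ is determined by $(v,\eta)$ and vanishes on $\hn$-null sets.

Setting $\|z\|:=\|\eta\|_2+\|q\|_1$, we have \cite[Chapter~II]{Tem}
\begin{equation}\label{poinc}
\|v\|_{BD(\Omega)}+\|v\|_{n/(n-1)}\leq C\|z\|\qquad\text{for }z\in\A.
\end{equation}
We write $z_k\wto z$ if $\|z_k\|$ is bounded, $v_k\to v$ in $L^1$, $\eta_k\wto\eta$ in $L^2$, and $q_k\to q$ weakly$^*$ in $M_b(\Omega')$. Every bounded sequence in $\A$ has a subsequence converging in this sense to some $z\in\A$, and the norm is lower semicontinuous.

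If $\rho>0$ we put $\A_\rho:=\{z\in\A\colon v\in L^2\}$. If $\rho=0$ we put $\A_\rho:=\A$, and all terms multiplied by $\rho$ are omitted.

Finally, $\A_T$ consists of the maps $t\mapsto z(t)\in\A$, defined for a.e.\ $t$, with $v\in L^1(\Omega_T)$, $\eta\in L^2(\Omega_T)$, and $\int_0^T\|z(t)\|\dd t<\infty$. For such maps $q$ is weakly$^*$ measurable and defines a measure $q(t)\otimes\mathrm dt$, whose variation is $|q(t)|\otimes\mathrm dt$. Time integrals of $q$ are meant in the weak$^*$ sense. If $\theta\in L^1(0,T;W^{1,1}(\Omega))$, then $\wt\theta(t,x)$ is a Borel function of $(t,x)$, so that $t\mapsto\HH(\theta(t),q(t))$ is measurable.

\medskip
\noindent\textbf{The viscoelastic and thermal coefficients.}
The tensors $\C$ and $\D$ are constant, symmetric, and positive definite on $\Mnn$, and $B\in\Mnn$. The functions $c\colon[0,\infty)\to\R$ and $\kappa\colon[0,\infty)\to\Mnn$ are continuous. For some $c_0>0$ they satisfy
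\begin{equation}\label{Th}\tag{Th}
\begin{gathered}
c(\theta)\geq c_0,\qquad c_0\,c(\theta)\,\mathrm{Id}\leq\kappa(\theta)\leq c_0^{-1}c(\theta)\,\mathrm{Id},\\
\text{if }B\neq0,\quad c(\theta)\geq c_0\theta^{\omega-1}\ \text{ for some }\omega>\tfrac{2n}{n+2}.
\end{gathered}
\end{equation}
These conditions are of the type used in \cite{Rou10,Rou13}. When $B=0$ they allow constant $c$ and $\kappa$.

Let $\Theta$ be the inverse of $\theta\mapsto\int_0^\theta c$, and let $\Lambda:=(\kappa/c)\circ\Theta$. Then $\Theta$ is increasing and $c_0^{-1}$-Lipschitz, with $\Theta(0)=0$. The matrix $\Lambda$ is continuous, bounded, and uniformly elliptic, and $\kappa(\theta)\nabla\theta=\Lambda(h)\nabla h$ for $\theta=\Theta(h)$. Moreover,
\begin{equation}\label{growth}
|B|^2\Theta(h)^2\leq C(1+h)^m\qquad\text{for some }1\leq m<1+\tfrac2n.
\end{equation}

\medskip
\noindent\textbf{The boundary displacement and the initial data.}
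We assume that
\begin{equation}\label{IC}\tag{IC}
\begin{gathered}
w\in C^3([0,T]\times\Rn;\Rn),\qquad\theta_0\in H^1(\Omega)\cap L^\infty(\Omega),\qquad\operatorname{ess\,inf}\theta_0>0,\\
u_0\in BD(\Omega),\quad v_0\in L^2(\Omega;\Rn),\quad e_0\in L^2(\Omega;\Mnn),\quad p_0\in M_b(\Omega_D;\Mnn),\\
\EE u_0=e_0+p_0\ \text{ in }\Omega,\qquad p_0=(w(0)-u_0)\odot\nu\,\hn\ \text{ on }\dod.
\end{gathered}
\end{equation}
For $\rho>0$ the initial velocity is $v_0+\dot w(0)$. We set $h_0:=\int_0^{\theta_0}c$.

\section{The incremental problems and the discrete time solutions}\label{Sec3}

We approximate \eqref{sys} by alternating a minimisation problem for the rates with a linear problem for the enthalpy $h$. For $k\in\N$ let
\[
\tau:=T/k,\quad t^i:=i\tau,\quad W^i:=\EE\dot w(t^i),\quad f^i:=\rho\,\ddot w(t^i),\quad\Theta_k:=\min\{\Theta,\tau^{-1/2}\}.
\]
We start from $(v^0,e^0,h^0):=(v_0,e_0,h_0)$. Given $v^{i-1}$, $e^{i-1}$, and a nonnegative $h^{i-1}\in H^1(\Omega)$, we put $\theta^{i-1}:=\Theta_k(h^{i-1})$. We then let $z^i=(v^i,\eta^i,q^i)$ minimise on $\A_\rho$ the functional
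\begin{multline}\label{min}
\frac{\rho}{2\tau}\|v-v^{i-1}\|_2^2+\langle f^i,v\rangle+\frac1\tau\QQ\big(e^{i-1}+\tau(\eta+W^i)\big)\\
+\frac12\langle\D(\eta+W^i),\eta+W^i\rangle-\langle\theta^{i-1}B,\eta\rangle+\HH(\theta^{i-1},q),
\end{multline}
and we set
\[
d^i:=\eta^i+W^i,\qquad e^i:=e^{i-1}+\tau d^i,\qquad\sigma^i:=\C e^i+\D d^i-\theta^{i-1}B.
\]

For the thermal step, fix $b:=C|B|^2$, with $C$ depending on $\D$ and so large that
\[
\mu^i:=\bH(\theta^{i-1},q^i)+\big(\D d^i:d^i-\theta^{i-1}B:d^i+b(\theta^{i-1})^2\big)\dd x
\]
is always a nonnegative measure. Split $\ol\Omega$ into finitely many Borel cells with positive volume and diameter at most $\tau$. Let $\Pi_k\mu^i$ be the function that is constant on each cell and has there the same mass as $\mu^i$, and put $g^i:=\Pi_k\mu^i-b(\theta^{i-1})^2$. We define $h^i\in H^1(\Omega)$ by
\begin{equation}\label{heat}
\frac1\tau\langle h^i-h^{i-1},\phi\rangle+\langle\Lambda(h^{i-1})\nabla h^i,\nabla\phi\rangle=\langle g^i,\phi\rangle\qquad\text{for all }\phi\in H^1(\Omega).
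\end{equation}

To solve \eqref{min} we need the semicontinuity of $\HH$. We prove it at once for varying temperatures, starting with the lemma that disposes of the exceptional sets.

\begin{lemma}\label{hole}
There is a constant $C=C(n)$ with the following property. Let $N\in\N$, $y\in BD(\Rn)$, and $A\subset\Rn$ with $\capa A<\delta$. Then there is an open set $U\supset A$ with $\capa U\leq C^N\delta$ such that, for all $\psi\in C^1_c(\Rn;\Mnn)$,
\[
\Big|\int_U\psi:\mathrm d\EE y\Big|\leq\frac CN\|\psi\|_\infty|\EE y|(\Rn)+C\|\nabla\psi\|_\infty\|y\|_1.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: Enlarging a union of balls.}
Let $D=\bigcup_iB_{r_i}(x_i)$ with $\Sigma:=\sum_ir_i^{n-1}<\infty$, and let $\mu$ be the sum of the point masses $r_i^{n-1}$ placed at $x_i$. For a small $\epsilon_2=\epsilon_2(n)\in(0,1)$, to be fixed below, consider
\[
U:=\{x\colon\mu(B_r(x))>\epsilon_2r^{n-1}\text{ for some }r>0\}.
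\]
This set is open and contains $D$. By Vitali's covering lemma,
\begin{equation}\label{vitali}
U\text{ is covered by balls with radii $r'_j$ such that }\sum_j(r_j')^{n-1}\leq5^{n-1}\epsilon_2^{-1}\Sigma.
\end{equation}

Decompose $U$ into Whitney cubes $Q$, with sides $\ell_Q$ \cite[Chapter~VI]{Ste}. Let $Q'$ and $Q''$ be the open concentric cubes dilated by $7/6$ and $6/5$. The sets $\ol{Q''}$ lie in $U$ and have bounded overlap. Let $(\varphi_Q)$ be a smooth partition of unity on $U$, with $\varphi_Q$ supported in the dilation of $Q$ by $9/8$ and $|\nabla\varphi_Q|\leq C/\ell_Q$. If the supports of $\varphi_Q$ and $\varphi_R$ meet, then $\ell_Q$ and $\ell_R$ are comparable and
\begin{equation}\label{overlap}
|Q'\cap R'|\geq4\epsilon_1\max\{|Q'|,|R'|\}
\end{equation}
for some $\epsilon_1=\epsilon_1(n)>0$.

Fix $Q$, and choose $x_0\notin U$ with $Q''\subset B_{C\ell_Q}(x_0)$. For every $i$ we have $r_i^{n-1}\leq\epsilon_2(2|x_i-x_0|)^{n-1}$, hence $r_i\leq|x_i-x_0|/2$ if $\epsilon_2$ is small. The balls that meet $Q''$ are therefore centred in $B_{2C\ell_Q}(x_0)$, and for them $\sum r_i^{n-1}\leq C\epsilon_2\ell_Q^{n-1}$. It follows that
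\begin{equation}\label{smallD}
\mathrm{Per}(D,Q'')+\ell_Q^{-1}|D\cap Q''|\leq C\epsilon_2\ell_Q^{n-1}.
\end{equation}

\smallskip
\textit{Step 2: The boundary of $D$ as a crack.}
Put $m_Q:=|\EE y|(\ol{Q''}\sm D)$. We claim that there are a rigid motion $a_Q$ and a set $G_Q\subset Q'$, with $|Q'\sm G_Q|\leq\epsilon_1|Q'|$, such that
\begin{equation}\label{rigid}
|y-a_Q|\leq C\ell_Q^{1-n}m_Q\ \text{ a.e.\ in }G_Q,\qquad\int_{Q'}|a_Q|\dd x\leq C\int_{Q'}|y|\dd x.
\end{equation}
If $\int_{Q'}|y|\leq\ell_Qm_Q$, we take $a_Q=0$ and use Chebyshev's inequality. Otherwise the second estimate follows from the first and \eqref{affine}, so it is enough to prove the first.

Let $y_j$ be mollifications of $y$. The function $y_j\chi_{\Rn\sm D}$ belongs to $SBD(Q'')$ and jumps only on the reduced boundary of $D$. We apply Theorem~\ref{ccf} to it, and fix $\epsilon_2$ so small that, by \eqref{smallD}, $|Z\cup(D\cap Q')|\leq\frac{\epsilon_1}2|Q'|$. By Chebyshev's inequality we get rigid motions $a_j$ and sets $G_j\subset Q'$, with $|Q'\sm G_j|\leq\epsilon_1|Q'|$, on which
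\[
|y_j-a_j|\leq C\ell_Q^{1-n}\int_{Q''\sm D}|\EE y_j|\dd x.
\]
Since $\ol{Q''}\sm D$ is compact, the upper limit of the last integral is at most $m_Q$. By \eqref{affine} the $a_j$ are bounded. Along a subsequence, $a_j\to a_Q$ and $y_j\to y$ a.e., and the claim holds with $G_Q:=\bigcap_l\bigcup_{j\geq l}G_j$.

Comparing $a_Q$ on $G_Q$ with the rigid motion given by the usual Korn--Poincar\'e inequality in $Q'$, and using \eqref{affine}, we also obtain
\begin{equation}\label{fullKP}
\int_{Q'}|y-a_Q|\dd x\leq C\ell_Q|\EE y|(\ol{Q''}).
\end{equation}

\smallskip
\textit{Step 3: Filling $U$.}
Define $y':=\sum_Q\varphi_Qa_Q$ in $U$. If the supports of $\varphi_Q$ and $\varphi_R$ meet, then \eqref{overlap}, \eqref{rigid}, and \eqref{affine} give $|a_R-a_Q|\leq C\ell_Q^{1-n}(m_Q+m_R)$ in $Q'$. On the support of $\varphi_Q$ we have $\EE y'=\sum_R\nabla\varphi_R\odot(a_R-a_Q)$. Summing over $Q$ we get
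\[
\int_U|\EE y'|\dd x\leq C|\EE y|(U\sm D),\qquad\int_U|y'|\dd x\leq C\|y\|_1.
\]
By \eqref{fullKP} the series $\sum_Q\varphi_Q(y-a_Q)$ converges in the norm of $BD(\Rn)$. Its sum is $(y-y')\chi_U$, whose symmetric gradient is thus the restriction of $\EE y-\EE y'$ to $U$. Integrating by parts,
\begin{equation}\label{onestep}
\begin{split}
\Big|\int_U\psi:\mathrm d\EE y\Big|&=\Big|\int_U\psi:\EE y'\dd x-\int_U\diver\psi\cdot(y-y')\dd x\Big|\\
&\leq C\|\psi\|_\infty|\EE y|(U\sm D)+C\|\nabla\psi\|_\infty\|y\|_1.
\end{split}
\end{equation}

\smallskip
\textit{Step 4: Choice of the enlargement.}
Let $D_0\supset A$ be a union of balls with $\Sigma<\delta$. Given $D_j$, let $U_j$ be the set of Step~1, and let $D_{j+1}\supset U_j$ be the union of the balls in \eqref{vitali}. The sets $U_j\sm D_j$ are pairwise disjoint. Hence $|\EE y|(U_j\sm D_j)\leq|\EE y|(\Rn)/N$ for some $j<N$. By \eqref{vitali} and \eqref{onestep}, this $U_j$ has the required properties.
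\end{proof}

\begin{prop}\label{lsc}
Let $\theta_k,\theta\in W^{1,1}(\Omega)$ with $\theta_k\to\theta$ in capacity, and let $z_k\wto z$ in $\A$. Then, for every nonnegative $\varphi\in C(\ol\Omega)$,
\[
\HH(\theta,\varphi q)\leq\liminf_{k\to\infty}\HH(\theta_k,\varphi q_k).
\]
\end{prop}

\begin{proof}
By homogeneity and monotone convergence we may suppose that $\varphi\in C_c(\Omega')$ and $0\leq\varphi\leq1$. Let $\zeta\in C^\infty_c(\Omega')$ be equal to $1$ in an open set $O\supset\supp\varphi$. The functions $y_k:=\zeta(v_k-v)$ are bounded in $BD(\Rn)$ and tend to $0$ in $L^1$.

Fix $N\in\N$ and $\delta\in(0,1)$. By quasicontinuity there is a bounded continuous function $\vartheta$ with $\capa\{\wt\theta\neq\vartheta\}<\delta$. Choose $\lambda>0$ such that $|H(s,\xi)-H(\vartheta(x),\xi)|\leq\delta|\xi|$ whenever $|s-\vartheta(x)|\leq\lambda$. For large $k$, the set $A_k:=\{|\wt\theta_k-\vartheta|>\lambda\}$ has capacity less than $2\delta$. Let $U_k$ be given by Lemma~\ref{hole} for $A_k$ and $y_k$.

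Next we choose $\psi\in C^1_c(O;\Mnn)$, with $|\psi|\leq R_H+1$, such that
\begin{gather}
\psi(x):\xi\leq\varphi(x)H(\vartheta(x),\xi)+\delta|\xi|\qquad\text{for all }x\text{ and }\xi,\label{psi1}\\
\int\psi:\mathrm dq\geq\int\varphi\,H\Big(\vartheta,\frac{\mathrm dq}{\mathrm d|q|}\Big)\dd|q|-\delta.\label{psi2}
\end{gather}
To this end, take a Borel selection of $K_0(\vartheta)$ that maximises the product with $\mathrm dq/\mathrm d|q|$, and approximate it in $L^1(|q|)$ by a continuous field. The projection $\psi_0(x)$ of this field onto $K_0(\vartheta(x))$ is still continuous, and is at least as close to the selection. It remains to approximate $\varphi\psi_0$ uniformly by $C^1$ functions. By \eqref{psi2},
\[
\HH(\theta,\varphi q)\leq\int\psi:\mathrm dq+\delta+R_H\,o_q(\delta).
\]

Now we split
\[
\int\psi:\mathrm dq=\int_{\Rn\sm U_k}\psi:\mathrm dq_k+\int_{U_k}\psi:\mathrm dq+\int_{U_k}\psi:\mathrm d(q_k-q)-\int\psi:\mathrm d(q_k-q).
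\]
By \eqref{psi1} and the choice of $\lambda$, the first term is at most $\HH(\theta_k,\varphi q_k)+2\delta\|q_k\|_1$. The second is at most $(R_H+1)\,o_q(2C^N\delta)$, and the fourth tends to $0$. In $O$ we have $q_k-q=\EE y_k-(\eta_k-\eta)$. By Lemma~\ref{hole} and H\"older's inequality, the third term is therefore at most
\[
\frac{C'}N+C\|\nabla\psi\|_\infty\|y_k\|_1+C'|U_k|^{1/2},
\]
where $C'$ does not depend on $k$, $\delta$, $N$, and $|U_k|\leq C(2C^N\delta)^{n/(n-1)}$. We let $k\to\infty$, then $\delta\to0$ using \eqref{abscont}, and finally $N\to\infty$.
\end{proof}

We can now solve the scheme and estimate its solutions.

\begin{prop}\label{discrete}
For $k$ large the scheme \eqref{min}--\eqref{heat} has a solution. For every $\hat z=(\hat v,\hat\eta,\hat q)\in\A_\rho$,
\begin{equation}\label{STk}\tag{ST$_k$}
\frac\rho\tau\langle v^i-v^{i-1},\hat v\rangle+\langle f^i,\hat v\rangle+\langle\sigma^i,\hat\eta\rangle+\HH(\theta^{i-1},\hat q)\geq0,
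\end{equation}
with equality for $\hat z=z^i$. The $h^i$ are bounded from below by a positive constant independent of $i$ and $k$. For $1<r<1+\frac2n$ and $1<\gamma<\frac{n+2}{n+1}$ we have, with $C$ independent of $k$,
\begin{gather}
\max_{0\leq i\leq k}\big(\rho\|v^i\|_2^2+\|e^i\|_2^2+\|h^i\|_1\big)\leq C,\label{b1}\\
\sum_{i=1}^k\tau\big(\|d^i\|_2^2+\|q^i\|_1+\|g^i\|_1\big)+\sum_{i=0}^k\tau\big(\|h^i\|_r^r+\|\nabla h^i\|_\gamma^\gamma\big)\leq C.\label{b2}
\end{gather}
\end{prop}

\begin{proof}
\textit{Step 1: Existence and positivity.}
The functional \eqref{min} is coercive on $\A_\rho$. It is lower semicontinuous by Proposition~\ref{lsc}, applied with a constant sequence of temperatures, so it has a minimiser. Comparing $z^i$ with $z^i+s\hat z$ for $s\to0^+$, and using the subadditivity of $\HH$, we get \eqref{STk}. Comparing it with $sz^i$ for $s$ near $1$ we get the equality.

Problem \eqref{heat} is solved by the Lax--Milgram lemma. For small $\tau$ the map $s\mapsto s-\tau b\,\Theta_k(s)^2$ is nondecreasing on $[0,\infty)$. Let $0<l\leq l_0:=\operatorname{ess\,inf}h_0$ and suppose that $h^{i-1}\geq l$. Since $\Pi_k\mu^i\geq0$, the maximum principle gives
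\[
h^i\geq l-\tau b\,\Theta_k(l)^2\geq l\,(1-\tau b\,c_0^{-2}l_0).
\]
By induction the scheme is well defined and $h^i\geq l_0e^{-CT}$.

\smallskip
\textit{Step 2: The total energy.}
Set $M^i:=\frac\rho2\|v^i\|_2^2+\QQ(e^i)$. The equality in \eqref{STk} and convexity give
\begin{multline}\label{EIk}\tag{EI$_k$}
M^i-M^{i-1}+\tau\big\{\langle\D d^i,d^i\rangle+\HH(\theta^{i-1},q^i)-\langle\theta^{i-1}B,d^i\rangle\big\}\\
\leq\tau\big\{\langle\sigma^i,W^i\rangle-\langle f^i,v^i\rangle\big\}.
\end{multline}
By \eqref{heat} with $\phi=1$, the left-hand side is the increment of $M^i+\|h^i\|_1$. On the right-hand side we sum the viscous term by parts:
\[
\sum_{i=1}^j\tau\langle\D d^i,W^i\rangle=\langle\D e^j,W^j\rangle-\langle\D e^0,W^0\rangle-\sum_{i=1}^j\langle\D e^{i-1},W^i-W^{i-1}\rangle.
\]
Here $\|W^i\|_\infty\leq C$ and $\|W^i-W^{i-1}\|_\infty\leq C\tau$. The other terms on the right of \eqref{EIk} are bounded by $C\tau(1+M^i+\|h^{i-1}\|_1)$. Thus
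\[
M^j+\|h^j\|_1\leq C+\tfrac12M^j+C\sum_{i=0}^j\tau\big(M^i+\|h^i\|_1\big),
\]
and \eqref{b1} follows from the discrete Gronwall lemma.

\smallskip
\textit{Step 3: The dissipation and the enthalpy.}
Let $Y:=\sum_{i=0}^k\tau\int_\Omega(1+h^i)^m\dd x\geq T|\Omega|$. Summing \eqref{EIk}, and using Young's inequality, \eqref{b1}, and \eqref{growth}, we find
\begin{equation}\label{Y1}
\sum_{i=1}^k\tau\big(\|d^i\|_2^2+\|q^i\|_1+\|g^i\|_1\big)\leq CY.
\end{equation}
As in \cite{BG}, we test \eqref{heat} with $1-(1+h^i)^{-\beta}$, for $\beta\in(0,1)$. This function of $h^i$ is increasing and takes values in $[0,1]$, so its primitive is convex and lies between $0$ and $h^i$. Hence
\begin{equation}\label{Y2}
\sum_{i=1}^k\tau\int_\Omega\frac{|\nabla h^i|^2}{(1+h^i)^{1+\beta}}\dd x\leq C_\beta Y.
\end{equation}

We may suppose that $r>m$. Choose $\beta$ so that $s:=r-1+\beta<2/n$, and put $y^i:=(1+h^i)^{(1-\beta)/2}$. By the H\"older and Sobolev inequalities and \eqref{b1},
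\[
\int_\Omega(1+h^i)^r\dd x\leq\|y^i\|^2_{2/(1-s)}\|1+h^i\|_1^s\leq C\big(1+\|\nabla y^i\|_2^2\big).
\]
By \eqref{Y2}, the finite quantity $X:=\sum_{i=0}^k\tau\int_\Omega(1+h^i)^r\dd x$ satisfies $X\leq CY\leq CX^{m/r}$. So $X$ and $Y$ are bounded. Finally, Young's inequality gives
\[
|\nabla h^i|^\gamma\leq\frac{|\nabla h^i|^2}{(1+h^i)^{1+\beta}}+(1+h^i)^{(1+\beta)\gamma/(2-\gamma)},
\]
and the last exponent is less than $1+\frac2n$ for small $\beta$. With \eqref{Y1} and \eqref{Y2}, this proves \eqref{b2}.
\end{proof}

For $t\in(t^{i-1},t^i]$ we denote by $z_k=(v_k,\eta_k,q_k)$, $d_k$, $e_k$, $\sigma_k$, $h_k$, $g_k$, $W_k$, $f_k$ the corresponding quantities with index $i$. On the same interval we set $\underline h_k:=h^{i-1}$ and $\theta_k:=\theta^{i-1}$. We also put $v_k(0):=v_0$ and $e_k(0):=e_0$.

\section{The limit as the time step vanishes}

We now prove Theorem~\ref{main}. Subsequences are not relabelled.

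\subsection{Compactness}

Fix $1<\gamma<\frac{n+2}{n+1}$. Its conjugate exponent $\gamma'$ is larger than $n$. By \eqref{heat} and \eqref{b2}, the functions $(h_k-\underline h_k)/\tau$ are bounded in $L^1(0,T;W^{1,\gamma'}(\Omega)^*)$. The Aubin--Lions--Simon theorem \cite[Corollary~4]{Sim} applies to the piecewise affine interpolants of the $h^i$. By Ehrling's lemma their distance from $h_k$ and $\underline h_k$ tends to $0$ in $L^1(\Omega_T)$. So there is $h$ such that
\[
h_k,\ \underline h_k\to h\quad\text{in }L^1(\Omega_T),\qquad\nabla h_k\wto\nabla h\quad\text{in }L^\gamma(\Omega_T).
\]
Set $\theta:=\Theta(h)$. By Proposition~\ref{discrete}, $h$ and $\theta$ have the properties listed in (ev0), and
\begin{equation}\label{convtheta}
\theta_k\to\theta\ \text{ in }L^1(\Omega_T),\qquad(\theta_k)\text{ is bounded in }L^\gamma(0,T;W^{1,\gamma}(\Omega)).
\end{equation}
By \eqref{growth} and \eqref{b2} with $r>m$, we also have $\theta_kB\to\theta B$ in $L^2(\Omega_T)$.

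Next, $d_k$ converges weakly in $L^2(\Omega_T)$, and we define $e$ by $e(0)=e_0$ and $d_k\wto\dot e$. Then $e_k(t)\wto e(t)$ for every $t$, while $\eta_k\wto\eta:=\dot e-\EE\dot w$ and $\sigma_k\wto\sigma$ in $L^2(\Omega_T)$.

We claim that $v_k$ is bounded in $L^a(\Omega_T)$ for some $a>1$. For $\rho>0$ this is contained in \eqref{b1}. For $\rho=0$, the equality in \eqref{STk}, \eqref{b1}, and \eqref{growth} give
\[
\|d^i\|_2^2+\|q^i\|_1\leq C\int_\Omega(1+h^{i-1})^m\dd x.
\]
Thus $\|z_k(\cdot)\|$ is bounded in $L^{r/m}(0,T)$, and the claim follows from \eqref{poinc}. We may therefore assume that $v_k\wto v$ in $L^1(\Omega_T)$.

If $\rho>0$, we test \eqref{STk} with $(\pm\phi,\pm\EE\phi,0)$, for $\phi\in C^\infty_c(\Omega;\Rn)$, and sum over $i$. We see that $\langle v_k(t),\phi\rangle$ converges for every $t$, to a continuous function of $t$. In view of \eqref{b1}, $v$ has a weakly continuous representative in $L^2$, with $v(0)=v_0$ and
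\begin{equation}\label{convv}
v_k(t)\wto v(t)\quad\text{in }L^2(\Omega;\Rn)\qquad\text{for every }t\in[0,T].
\end{equation}

\subsection{Semicontinuity of the dissipation in space and time}

The two results of this subsection hold for arbitrary sequences, for every $T>0$ and $\gamma>1$.

\begin{lemma}\label{cont}
Let $\theta_k$, $\theta$ satisfy \eqref{convtheta}. Along a subsequence, $\theta_k(t)\to\theta(t)$ in capacity for a.e.\ $t$. Moreover, for every fixed $(\hat v,\hat\eta,\hat q)\in\A_T$,
\[
\int_0^T\big|\HH(\theta_k(t),\hat q(t))-\HH(\theta(t),\hat q(t))\big|\dd t\to0.
\]
\end{lemma}

\begin{proof}
For every $\lambda>0$, H\"older's inequality shows that the integral of $|\nabla(\theta_k-\theta)|$ over $\{|\theta_k-\theta|>\lambda\}\subset(0,T)\times\Rn$ tends to $0$. Along a diagonal subsequence, the corresponding integrals in space tend to $0$ for a.e.\ $t$ and all $\lambda=1/j$. The first assertion then follows from \eqref{weaktype}.

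For such $t$, \eqref{abscont} shows that $\wt\theta_k(t)\to\wt\theta(t)$ in $|\hat q(t)|$-measure. As $H(\theta,\xi)\leq R_H|\xi|$, dominated convergence in space and then in time gives the second assertion along the subsequence. Since the argument can be started from any subsequence, it holds for the whole sequence.
\end{proof}

\begin{thm}\label{lsct}
Let $\theta_k$, $\theta$ satisfy \eqref{convtheta}. Let $z_k\in\A_T$ be such that $\int_0^T\|z_k\|\dd t\leq C$, $v_k\wto v$ in $L^1(\Omega_T)$, and $\eta_k\wto\eta$ in $L^2(\Omega_T)$. Then there is $q$ such that $z=(v,\eta,q)\in\A_T$, and
\[
\int_0^T\HH(\theta,\varphi q)\dd t\leq\liminf_{k\to\infty}\int_0^T\HH(\theta_k,\varphi q_k)\dd t
\]
for every nonnegative $\varphi\in C([0,T]\times\ol\Omega)$.
\end{thm}

\begin{proof}
We pass to a subsequence along which the lower limit is a limit and $\theta_k(t)\to\theta(t)$ in capacity for a.e.\ $t$. By Mazur's lemma there are finite convex combinations $\bar z_j=\sum_{k\geq j}\lambda_{jk}z_k$ such that, for a.e.\ $t$,
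\[
(\bar v_j(t),\bar\eta_j(t))\to(v(t),\eta(t))\qquad\text{in }V:=L^1(\Omega;\Rn)\times L^2(\Omega;\Mnn).
\]
By Fatou's lemma, $\liminf_j\|\bar z_j(t)\|$ is integrable. Hence $(v(t),\eta(t))$ comes from a triple $z(t)\in\A$ for a.e.\ $t$, and $z\in\A_T$.

Fix $\epsilon>0$ and a time $t$ at which all the above holds. We identify $\A$ with a subset of $V$ and define
\[
F(\hat z):=\HH(\theta(t),\varphi(t)\hat q)+\epsilon\|\hat z\|\quad\text{on }\A,\qquad F:=+\infty\quad\text{on }V\sm\A.
\]
This functional is convex and positively $1$-homogeneous. It is lower semicontinuous on $V$, by Proposition~\ref{lsc} and because it controls $\|\hat z\|$. So it is the supremum of the functionals $L\in V^*$ with $L\leq F$.

Fix such an $L$. We claim that, for $k$ large,
\begin{equation}\label{unif}
L(\hat z)\leq\HH(\theta_k(t),\varphi(t)\hat q)+2\epsilon\|\hat z\|\qquad\text{for all }\hat z\in\A.
\end{equation}
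Otherwise, along a subsequence, there are $\hat z_k\in\A$ violating \eqref{unif}, with $\|\hat z_k\|=1$ and $\hat z_k\wto\hat z$. Then $\|\hat z\|\leq1$, and Proposition~\ref{lsc} gives
\[
L(\hat z)\geq\HH(\theta(t),\varphi(t)\hat q)+2\epsilon\geq F(\hat z)+\epsilon,
\]
which is a contradiction.

We apply \eqref{unif} to $z_k(t)$, take the convex combinations, and let $j\to\infty$. Taking then the supremum over $L$, we obtain
\[
\HH(\theta(t),\varphi(t)q(t))\leq\liminf_{j\to\infty}\sum_{k\geq j}\lambda_{jk}\big\{\HH(\theta_k(t),\varphi(t)q_k(t))+2\epsilon\|z_k(t)\|\big\}.
\]
We conclude by integrating in $t$, using Fatou's lemma, and letting $\epsilon\to0$.
\end{proof}

We return to the discrete solutions. Theorem~\ref{lsct} provides $q$ with $z=(v,\eta,q)\in\A_T$, and we define
\[
u(t):=u_0+w(t)-w(0)+\int_0^tv\dd s,\qquad p(t):=p_0+\int_0^tq\dd s.
\]
Then $\dot p=q$, and the compatibility conditions in \eqref{IC} hold at every time. This proves (ev0), except for the strong continuity of $v$.

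\subsection{Stability condition}

Let $0\leq s\leq t\leq T$, and let $s_k$ and $t_k$ be the smallest nodes not less than $s$ and $t$. Summing \eqref{STk} we get, for $\hat z\in\A_\rho$,
\[
\rho\langle v_k(t)-v_k(s),\hat v\rangle+\int_{s_k}^{t_k}\big\{\langle f_k,\hat v\rangle+\langle\sigma_k,\hat\eta\rangle+\HH(\theta_k,\hat q)\big\}\dd s'\geq0.
\]
By \eqref{convv}, the weak convergence of $\sigma_k$, and Lemma~\ref{cont}, the limit of this inequality is (ev1).

\subsection{Energy balance}

Let $\varphi\in C^1(\ol\Omega)$ with $0\leq\varphi\leq1$; if $\rho=0$ we only consider $\varphi\equiv1$. Set $\eta_\varphi:=\varphi\eta+v\odot\nabla\varphi$. Then $(\varphi v,\eta_\varphi,\varphi q)$ belongs to $\A_T$, with values in $\A_\rho$. Define
\begin{align*}
\mathcal K(t)&:=\frac\rho2\int_\Omega\varphi|v(t)|^2\dd x,\\
J(s',s)&:=\rho\langle\ddot w(s'),\varphi v(s)\rangle+\langle\sigma(s'),\eta_\varphi(s)\rangle+\HH(\theta(s'),\varphi q(s)),\\
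G_\varphi(t)&:=\mathcal K(t)-\mathcal K(0)+\int_0^tJ(s,s)\dd s.
\end{align*}
Since $\langle\C e,\dot e\rangle$ is the derivative of $\QQ(e)$, the quantity $G_1(t)$ is the left-hand side of (ev2) minus its right-hand side. Likewise, \eqref{flow} reads $G_\varphi(t)=0$.

\smallskip
\textit{The lower inequality.}
We show that
\begin{equation}\label{lower}
G_\varphi(t)\geq0\qquad\text{for every }t\in[0,T].
\end{equation}
For a.e.\ $s$ we may test (ev1) with $(\varphi v(s),\eta_\varphi(s),\varphi q(s))$. By convexity, $\rho\langle v(t)-v(s),\varphi v(s)\rangle\leq\mathcal K(t)-\mathcal K(s)$. Therefore
\begin{equation}\label{Ks}
\mathcal K(t)-\mathcal K(s)+\int_s^tJ(s',s)\dd s'\geq0\qquad\text{for a.e.\ $s$ and every }t\geq s.
\end{equation}
Let $t_*\in(0,T)$ be a Lebesgue point of $\mathcal K$. We take $t=s+\lambda$ in \eqref{Ks}, integrate over $s\in(0,t_*)$, and divide by $\lambda$:
\begin{equation}\label{avg}
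\frac1\lambda\int_{t_*}^{t_*+\lambda}\mathcal K\dd s-\frac1\lambda\int_0^\lambda\mathcal K\dd s+\frac1\lambda\int_0^\lambda\int_0^{t_*}J(s+\lambda',s)\dd s\dd\lambda'\geq0.
\end{equation}
As $\lambda'\to0$, the translates $\sigma(\cdot+\lambda')$ converge to $\sigma$ in $L^2$, and the translates $\theta(\cdot+\lambda')$ satisfy \eqref{convtheta} on $(0,t_*)$. By Lemma~\ref{cont},
\[
\int_0^{t_*}J(s+\lambda',s)\dd s\to\int_0^{t_*}J(s,s)\dd s.
\]
Moreover $\mathcal K(0)\leq\liminf_{s\to0}\mathcal K(s)$, by the weak continuity of $v$. Letting $\lambda\to0$ in \eqref{avg} we get $G_\varphi(t_*)\geq0$.

Now let $t\in(0,T]$ be arbitrary. The function $\|q(s)\|_1+\|\eta_\varphi(s)\|_2^2$ is integrable, whereas $1/(t-s)$ is not integrable near $t$. So there are times $s_j\uparrow t$ for which \eqref{Ks} holds, $G_\varphi(s_j)\geq0$, and
\[
(t-s_j)\big(\|q(s_j)\|_1+\|\eta_\varphi(s_j)\|_2^2\big)\to0.
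\]
Then $\int_{s_j}^tJ(s',s_j)\dd s'\to0$, and \eqref{Ks} gives $\mathcal K(t)\geq\limsup_j\mathcal K(s_j)$. Hence $G_\varphi(t)\geq\limsup_jG_\varphi(s_j)\geq0$, which proves \eqref{lower}.

\smallskip
\textit{The upper inequality.}
Summing \eqref{EIk} up to the node $t_k$, we find
\begin{multline}\label{upper}
\frac\rho2\|v_k(t)\|_2^2+\QQ(e_k(t))+\int_0^t\langle\D d_k,d_k\rangle\dd s+\int_0^t\HH(\theta_k,q_k)\dd s\\
\leq M^0+\int_0^{t_k}\big\{\langle\theta_kB,d_k\rangle+\langle\sigma_k,W_k\rangle-\langle f_k,v_k\rangle\big\}\dd s.
\end{multline}
The right-hand side converges to that of (ev2), because $\theta_kB$, $W_k$, and $f_k$ converge strongly in $L^2(\Omega_T)$. Each of the four terms on the left is lower semicontinuous, the last one by Theorem~\ref{lsct} on $(0,t)$. Thus $G_1(t)\leq0$, and with \eqref{lower} we obtain (ev2).

If $\rho>0$, (ev2) shows that $\|v(\cdot)\|_2$ is continuous. So $v$ is strongly continuous, and (ev0) is complete. Furthermore $G_\varphi+G_{1-\varphi}=G_1=0$, and both terms are nonnegative. Hence $G_\varphi=0$, and \eqref{flow} follows for every $\varphi\in C^1(\ol\Omega)$ by linearity.

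\subsection{The heat equation}

Since (ev2) is an equality, each of the four terms on the left of \eqref{upper} converges to its counterpart. For $t=T$ this gives
\[
d_k\to\dot e\quad\text{strongly in }L^2(\Omega_T),\qquad\int_0^T\HH(\theta_k,q_k)\dd t\to\int_0^T\HH(\theta,q)\dd t.
\]
Let $\varphi\in C([0,T]\times\ol\Omega)$ with $0\leq\varphi\leq1$. We apply Theorem~\ref{lsct} to $\varphi$ and to $1-\varphi$. As the total masses converge, both inequalities are equalities, with the lower limits being limits. Therefore
\[
\bH(\theta_k,q_k)\otimes\mathrm dt\to\bH(\theta,q)\otimes\mathrm dt\qquad\text{weakly$^*$ in }M_b([0,T]\times\ol\Omega).
\]
The other terms in $\mu^i$ converge in $L^1(\Omega_T)$; recall that $b=0$ if $B=0$. The averaging $\Pi_k$ does not change weak$^*$ limits, since its cells have vanishing diameter. Hence
\[
g_k\to\bH(\theta,q)\otimes\mathrm dt+(\D\dot e-\theta B):\dot e\qquad\text{weakly$^*$ in }M_b([0,T]\times\ol\Omega).
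\]

Let $\phi$ be as in (ev3). We test \eqref{heat} with $\tau\phi(t^i)$, sum over $i$, and sum by parts in the first term. The coefficients $\Lambda(\underline h_k)$ are bounded and converge to $\Lambda(h)$ in measure, so $\Lambda(\underline h_k)\nabla h_k\wto\Lambda(h)\nabla h=\kappa(\theta)\nabla\theta$ in $L^1(\Omega_T)$. Passing to the limit we obtain (ev3). The proof of Theorem~\ref{main} is complete. \qed

\subsection{Recovering the differential formulation}

Condition (ev3) is the usual weak form of \eqref{sys3} with no heat flux through the boundary, except for the heat produced by slip on $\dod$. We conclude by checking that (ev1) and (ev2) encode the other equations in \eqref{sys}. Let $H^1_D$ be the space of the fields in $H^1(\Omega;\Rn)$ that vanish on $\dod$.

\begin{prop}\label{strong}
For every evolution as in Theorem~\ref{main}, $\sigma\in K(\theta)$ a.e.\ in $\Omega_T$, and
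\begin{equation}\label{mom}
\frac{\mathrm d}{\mathrm dt}\rho\langle\dot u,\phi\rangle+\langle\sigma,\EE\phi\rangle=0\qquad\text{a.e.\ in }(0,T),\text{ for all }\phi\in H^1_D.
\end{equation}
If in addition $v\in L^2(0,T;H^1_D)$, then $\dot p\in N_{K(\theta)}(\sigma)$ a.e.\ in $\Omega_T$.
\end{prop}

\begin{proof}
Testing (ev1) with $(\pm\phi,\pm\EE\phi,0)$ gives \eqref{mom}, which is the weak form of $\rho\ddot u=\diver\sigma$ with $\sigma\nu=0$ on $\don$. Next we test with $(0,-\xi\chi_A,\xi\chi_A)$, for a Borel set $A\subset\Omega$ and $\xi$ in a countable dense subset of $\mathcal P$. We find that, a.e.\ in $\Omega_T$, $\sigma:\xi\leq H(\theta,\xi)$ for all $\xi\in\mathcal P$. This means that $\sigma\in K(\theta)$.

If $v\in L^2(0,T;H^1_D)$, then $\dot p=\EE v-\eta\in L^2(\Omega_T)$, and we may test \eqref{mom} with $v$. Subtracting the result from (ev2) we get
\[
\int_{\Omega_T}\big\{H(\theta,\dot p)-\sigma:\dot p\big\}\dd x\dd t=0.
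\]
The integrand is nonnegative, because $\sigma\in K(\theta)$ and $\dot p\in\mathcal P$. So it vanishes a.e., which is the flow rule in \eqref{sys2}.
\end{proof}

\end{document}
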